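\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pk}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}


\begin{document}

\title[On the Andersson-B\l ocki-Wulcan theorem]
{A short proof of the \\ Andersson-B\l ocki-Wulcan convergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersson, B\l ocki and Wulcan proved that the Monge-Amp\`ere currents of a
plurisubharmonic function with analytic singularities are the limits of those of
its convex truncations. We obtain this from a chain rule and dominated
convergence. We also prove, by integration by parts, the mass estimate on which
the definition of these currents rests. Neither argument uses resolution of
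singularities or the plurifine topology.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$, and let $u$ be a
plurisubharmonic (psh) function on $X$ with \emph{analytic singularities}. This
means that every point has a connected neighborhood in which
\begin{equation}\label{as}
u=c\log|F|+b
\end{equation}
for some constant $c>0$, holomorphic tuple $F=(f_1,\dots,f_m)\not\equiv0$ and
bounded function $b$. (Where $u$ is bounded one can take $F=1$.) The set
$Z=\{u=-\infty\}$ is then analytic, and $u$ is locally bounded in
$X\setminus Z$.

Write $T_k$ for the Bedford-Taylor current $(dd^cu)^k$ in $X\setminus Z$,
extended by zero across $Z$; in particular $T_0=1$. Andersson and Wulcan,
\cite{AW}, showed that $T_k$ is a closed current on $X$ and that $uT_k$ has
locally finite mass, and they set
\begin{equation}\label{def}
(dd^cu)^k:=dd^c(uT_{k-1})\quad\text{on } X.
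\end{equation}
This operator is not continuous along arbitrary decreasing sequences.
Nevertheless Andersson, B\l ocki and Wulcan, \cite[Theorem~1.1]{ABW}, proved the
following.

\begin{thm}\label{conv}
Let $u<0$ be a psh function with analytic singularities on $X$, and let $\chi_j$
be bounded, nondecreasing, convex functions on $(-\infty,0)$ such that
$\chi_j(t)$ decreases to $t$ as $j\to\infty$. Then, for $k=1,\dots,n$,
\[
\big(dd^c(\chi_j\circ u)\big)^k\longrightarrow(dd^cu)^k
\]
in the weak sense of currents.
\end{thm}

The case $u=\log|F|$, $\chi_j(t)=\frac12\log(e^{2t}+1/j)$ goes back to
\cite{A}. The proof in \cite{ABW} applies Hironaka's theorem to make the
singularities divisorial. It then rewrites the left hand side by a chain rule
that originates in \cite{Bproc}, and passes to the limit by a continuity theorem
for products with one unbounded factor. B\l ocki, \cite{Bq}, extended the result
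to quasi-psh functions, again by desingularization. A second proof is due to
Andersson, Witt Nystr\"om and Wulcan, \cite{AWW}. It applies to a larger class
of psh functions and is built on the non-pluripolar product of \cite{BT3, BEGZ},
and thus on locality in the plurifine topology. That functions with analytic
singularities belong to this class is quoted there from \cite{AW}, where it is
proved by desingularization.

Our proof keeps the chain rule of \cite{Bproc, ABW}, but applies it on $X$
itself. The point is that if $\chi$ is constant near $-\infty$, then
$\chi\circ u$ is constant near $Z$, so the structure of the singularities plays
no role. Every other $\chi$ is a decreasing limit of such functions. This gives
the exact formula
\[
\big(dd^c(\chi\circ u)\big)^k=dd^c\big((\gamma\circ u)\,T_{k-1}\big),
\qquad \gamma'=(\chi')^k.
\]
As $T_{k-1}$ does not depend on $\chi$, Theorem~\ref{conv} follows by dominated
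convergence.

Of the singularities, this argument uses only what is needed for \eqref{def} to
make sense. So as not to leave a desingularization concealed in the definition,
we give a direct proof of this too, cf.\ \cite[Proposition~4.1]{AW}.

\begin{prop}\label{mass}
Let $u$ be a psh function with analytic singularities on $X$. For
$k=0,\dots,n$, the current $(1+|u|)T_k$ has locally finite mass in $X$, and
$T_k$ is closed.
\end{prop}

We rely on three classical facts, all of which can be found in
\cite[Chapter~III, \S\S2--4]{Dembook}.

\begin{itemize}
\item[(A)] (Bedford-Taylor, \cite{BT2}.) If $v_0,\dots,v_k$ are locally bounded
psh functions, then $dd^cv_1\wedge\dots\wedge dd^cv_k$ is a closed positive
current, symmetric and additive in $v_1,\dots,v_k$. This current and its product
with $v_0$ are weakly continuous along sequences of psh functions decreasing to
the $v_i$.

\item[(B)] (Skoda-El Mir.) If a closed positive current in the complement of an
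analytic set has finite mass near each point of that set, then its extension by
zero is closed.

\item[(C)] Let $\Gamma$ be an analytic set of pure dimension in a Hermitian
manifold $Y$. Then compact subsets of $\Gamma$ have finite volume (Lelong,
\cite{L}). Moreover, $\log|F|$ is integrable over them if $F$ is a holomorphic
tuple on $Y$ that vanishes identically on no irreducible component of $\Gamma$;
see, e.g., \cite[Theorem~III.4.5]{Dembook}, applied to the current $[\Gamma]$.
\end{itemize}

In Section~\ref{secconv} we prove Theorem~\ref{conv}. Section~\ref{secmass},
which does not depend on Section~\ref{secconv}, contains the proof of
Proposition~\ref{mass}; it is the only place where (B) and (C) are used. In
Section~\ref{seccom} we note two by-products of the argument.

\section{A chain rule and the proof of Theorem~\ref{conv}}\label{secconv}

If $\chi$ is a convex function, then $\chi'$ denotes its left derivative.
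Monotone functions are extended to $-\infty$ by continuity.

\begin{lma}\label{chain}
Let $u$ be a psh function with analytic singularities such that $u<a$ for some
constant $a<0$. Let $\chi$ be bounded, nondecreasing and convex on
$(-\infty,0)$, let $1\le k\le n$, and put $\gamma(t)=\int_a^t\chi'(s)^k\,ds$.
Then
\begin{equation}\label{key}
\big(dd^c(\chi\circ u)\big)^k=dd^c\big((\gamma\circ u)\,T_{k-1}\big)
\quad\text{on } X.
\end{equation}
\end{lma}

\begin{proof}
The function $\gamma$ is nondecreasing and convex. It is bounded on
$(-\infty,a]$, since $(\chi')^k\le\chi'(a)^{k-1}\chi'$ there.

Suppose first that $\chi$ is smooth, and constant near $-\infty$. Since $u$ is
upper semicontinuous, $\chi\circ u$ and $\gamma\circ u$ are constant in a
neighborhood of $Z$. As $T_{k-1}$ is closed, both sides of \eqref{key} vanish in
that neighborhood. In $X\setminus Z$ the function $u$ is locally bounded, so by
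local regularization and (A) it is enough to check \eqref{key} for smooth $u$.
In that case, because $d^cu\wedge d^cu=0$,
\begin{align*}
d^c(\chi\circ u)\wedge\big(dd^c(\chi\circ u)\big)^{k-1}
&=\chi'(u)\,d^cu\wedge\big(\chi'(u)\,dd^cu+\chi''(u)\,du\wedge d^cu\big)^{k-1}\\
&=d^c(\gamma\circ u)\wedge(dd^cu)^{k-1},
\end{align*}
and we get \eqref{key} by applying $d$.

For a general $\chi$, take smooth nondecreasing functions $g_\nu\ge0$ on
$(-\infty,0)$ that vanish near $-\infty$ and increase to $\chi'$. One choice is
\[
g_\nu(t)=\int_0^1\big(\1_{(-\nu,0)}\chi'\big)(t-s/\nu)\,\eta(s)\,ds,
\]
where $\eta\ge0$ is a test function on $(0,1)$ with integral $1$. The first case
applies to $\tilde\chi_\nu(t)=\chi(a)+\int_a^tg_\nu$ and
$\tilde\gamma_\nu(t)=\int_a^tg_\nu^k$. On $[-\infty,a]$ these functions decrease
to the bounded functions $\chi$ and $\gamma$. We can therefore let
$\nu\to\infty$ in \eqref{key}, using (A) on the left and dominated convergence
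on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
After shrinking $X$ we have $u<a$ for some $a<0$. Let
$\gamma_j(t)=\int_a^t\chi_j'(s)^k\,ds$. By convexity $\chi_j'(s)$ lies between
the difference quotients of $\chi_j$ over $[2s,s]$ and $[s,s/2]$, and so
$\chi_j'(s)\to1$ for every $s<0$. In particular
$0\le\chi_j'\le\chi_j'(a)\le C$ on $(-\infty,a]$, with $C$ independent of $j$.
Hence
\[
\gamma_j(t)\to t-a\quad\text{and}\quad|\gamma_j(t)|\le C^k|t|,
\qquad -\infty<t\le a.
\]
Now $T_{k-1}$ has no mass on $Z$ and $uT_{k-1}$ has locally finite mass, so
dominated convergence gives
\begin{equation}\label{pot}
(\gamma_j\circ u)\,T_{k-1}\longrightarrow(u-a)\,T_{k-1}.
\end{equation}
Apply $dd^c$. The left hand side becomes $(dd^c(\chi_j\circ u))^k$ by
Lemma~\ref{chain}, and the right hand side becomes $(dd^cu)^k$ since $T_{k-1}$
is closed.
\end{proof}

\section{Proof of Proposition~\ref{mass}}\label{secmass}

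Let $B$ be the unit ball in $\C^n$, let $F=(f_1,\dots,f_m)\not\equiv0$ be
holomorphic in a connected neighborhood $U$ of $\overline B$, and let
$Z=\{F=0\}$. \emph{All integrals in this section are taken over $B\setminus Z$.}
We will compare $u$ with a model function
\begin{equation}\label{model}
w=c\log|F|+A\big(|z|^2-1/2\big)-N,
\end{equation}
where $c,A>0$ and $N$ is so large that $w\le-1$ in $B$.

\begin{lma}\label{graph}
We have $\int|w|\,(dd^cw)^n<\infty$.
\end{lma}

\begin{proof}
The graph of $[F]\colon U\setminus Z\to\Pk^{m-1}$ is the part of the analytic
set
\[
\big\{(z,[\zeta])\in U\times\Pk^{m-1}\colon
f_i(z)\zeta_\ell=f_\ell(z)\zeta_i\ \text{ for all } i,\ell\big\}
\]
that lies outside $Z\times\Pk^{m-1}$. Its closure $\Gamma$ is thus the union of
those irreducible components on which $F\not\equiv0$, and it has pure dimension
$n$. On the graph, $dd^cw$ is the restriction of the K\"ahler form
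$A\,dd^c|z|^2+c\,dd^c\log|\zeta|$ of $U\times\Pk^{m-1}$. So $(dd^cw)^n$ is a
constant times the volume form of $\Gamma$, and the lemma follows from (C),
because $\overline B\times\Pk^{m-1}$ is compact.
\end{proof}

The next lemma says that this estimate survives a bounded perturbation. A result
of the same kind on compact K\"ahler manifolds is \cite[Theorem~1.13]{AWW}.

\begin{lma}\label{compare}
Let $v$ be a psh function in $B$ such that $w\le v\le w+C$ for some constant
$C$, and $v=w$ outside a compact set $K\subset B$. Then
$\int|w|\,(dd^cv)^n<\infty$.
\end{lma}

\begin{proof}
We approximate $|w|$ by differences of psh functions that vanish near $Z$. Fix a
smooth convex function $\lambda$ on $\R$ with $\lambda(s)=0$ near $-\infty$ and
$\lambda(s)=1+s$ near $0$. For $t>0$ the function $h_t=t\lambda(w/t)$ is smooth
and psh in $B$, and vanishes near $Z$. Since $0\le\lambda'\le1$ on
$(-\infty,0]$ and $\lambda'=1$ near $0$, in $B\setminus Z$ we have
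\begin{equation}\label{tent}
|h_t-t|\le|w|,\qquad 0\le h_{2t}-2h_t\le|w|,\qquad
\lim_{t\to\infty}(h_{2t}-2h_t)=|w|.
\end{equation}

In $B\setminus Z$ the current
$S=\sum_{i=0}^{n-1}(dd^cv)^i\wedge(dd^cw)^{n-1-i}$ is closed and positive, and
$(dd^cv)^n-(dd^cw)^n=dd^c\big((v-w)S\big)$. The supports of $h_t$ and $v-w$ meet
in a compact subset of $B\setminus Z$, and so
\[
I(t):=\int h_t\big((dd^cv)^n-(dd^cw)^n\big)=\int(v-w)\,dd^ch_t\wedge S\ \ge\ 0.
\]
Let $\rho\ge0$ be a test function in $B$ that equals $1$ near $K$. We integrate
by parts once more, again on a compact subset of $B\setminus Z$, and use that
$v=w$ near the support of $dd^c\rho$:
\[
I(t)\le C\int\rho\,dd^ch_t\wedge S=C\int h_t\,dd^c\rho\wedge S
=nC\int h_t\,dd^c\rho\wedge(dd^cw)^{n-1}.
\]
Since $dd^cw\ge A\,dd^c|z|^2$, Lemma~\ref{graph} shows that $|w|(dd^cw)^{n-1}$
has finite mass in $B\setminus Z$. As $|w|\ge1$, it follows from (B) that
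$\int dd^c\rho\wedge(dd^cw)^{n-1}=0$. We may thus replace $h_t$ by $h_t-t$ in the
last integral of the display, and then \eqref{tent} gives $I(t)\le C'$ with $C'$
independent of $t$. Consequently
\begin{align*}
\int(h_{2t}-2h_t)(dd^cv)^n&=\int(h_{2t}-2h_t)(dd^cw)^n+I(2t)-2I(t)\\
&\le\int|w|\,(dd^cw)^n+C',
\end{align*}
and we conclude by \eqref{tent} and Fatou's lemma.
\end{proof}

It remains to modify $u$ near $\partial B$. This is done by the usual gluing
device of Bedford-Taylor theory, except that the barrier now contains the term
$c\log|F|$.

\begin{proof}[Proof of Proposition~\ref{mass}]
Choose coordinates centered at a given point of $X$ so that \eqref{as} holds
near $\overline B$, with $|b|\le M$. Define $w$ by \eqref{model} with
$A=4(M+1)$, and let $\tilde u=u+|z|^2-N$. In $B\setminus Z$ the difference
\[
\tilde u-w=b+|z|^2-A\big(|z|^2-1/2\big)
\]
is bounded, positive where $|z|^2\le1/4$, and negative where $|z|^2\ge3/4$.
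Hence Lemma~\ref{compare} applies to $v=\max(\tilde u,w)$, and in
$\{|z|<1/2\}\setminus Z$ we have
\[
(dd^cv)^n=\big(dd^cu+dd^c|z|^2\big)^n\ge T_k\wedge\big(dd^c|z|^2\big)^{n-k}.
\]
The measure on the right controls the mass of the positive current $T_k$, and
$1+|u|$ is at most a constant times $|w|$. So $(1+|u|)T_k$ has finite mass in
$\{|z|<1/2\}$. Finally, $T_k$ is closed by (B).
\end{proof}

\section{Further comments}\label{seccom}

The proof of Theorem~\ref{conv} uses only that $\chi_j(t)\to t$ pointwise, not
that the sequence is monotone. Moreover, \eqref{pot} holds in the mass norm on
compact sets. Thus for each compact $K\subset X$ there are numbers
$\varepsilon_j\to0$ such that
\[
\Big|\int_X\Big(\big(dd^c(\chi_j\circ u)\big)^k-(dd^cu)^k\Big)\wedge\xi\Big|
\le\varepsilon_j\sup|dd^c\xi|
\]
for all test forms $\xi$ with support in $K$.

\smallskip

If one does allow non-pluripolar products, then Section~\ref{secconv} also gives
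the more general convergence result \cite[Theorem~1.3]{AWW}. Let $u<a<0$ be any
psh function such that the non-pluripolar product
$T_{k-1}:=\langle dd^cu\rangle^{k-1}$ and $uT_{k-1}$ have locally finite mass.
Then $T_{k-1}$ is closed, \cite[Theorem~1.8]{BEGZ}. By construction it has no
mass on $\{u=-\infty\}$, and on $\{u>-\ell\}$ it agrees with
$(dd^cu_\ell)^{k-1}$, where $u_\ell=\max(u,-\ell)$. Only the first case of
Lemma~\ref{chain} needs a new justification. Let $\chi$ be smooth, and constant
on $(-\infty,-\ell]$ with $-\ell<a$, and put $\gamma_0=\gamma-\gamma(-\infty)$.
Then $\chi\circ u=\chi\circ u_\ell$, and $\gamma_0\circ u=\gamma_0\circ u_\ell$
vanishes outside $\{u>-\ell\}$. So \eqref{key} for the bounded function $u_\ell$
yields
\[
\big(dd^c(\chi\circ u)\big)^k
=dd^c\big((\gamma_0\circ u_\ell)(dd^cu_\ell)^{k-1}\big)
=dd^c\big((\gamma_0\circ u)\,T_{k-1}\big),
\]
which is \eqref{key} for $u$. The rest of Section~\ref{secconv} applies
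unchanged.

\end{document}
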